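\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}_{\tilde g}}
\newcommand{\gr}{\operatorname{graph}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[A short proof of the blow-up theorem]{A short proof of the blow-up
theorem for submanifolds in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract.}
Magnani and Vittone proved that the intrinsic dilations of a $C^{1,1}$
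submanifold of a stratified group converge to a subgroup at every point
of maximum degree, and they computed the density of the surface measure
there. We obtain both results from one application of Gronwall's
inequality along straight lines. The group structure of the limit comes
out as a consequence of the convergence. The proof needs only $C^1$
regularity, in every step, dimension and degree. As an application, the
area formula for the spherical measure holds on the set of points of
maximum degree of any $C^1$ submanifold.
\end{quote}

\tableofcontents

\section{Introduction}

This paper concerns the shape that a submanifold $\Sigma$ of a stratified
group $\G$ takes when it is magnified by the dilations $\delta_r$ of the
group. Our purpose is to give an elementary proof of the basic result on
this question, the blow-up theorem of Magnani and Vittone \cite{MV}.

The result is stated in terms of the \emph{degree} $d_\Sigma(x)$ of a point
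$x\in\Sigma$, a weighted dimension of the tangent space that goes back to
Gromov \cite[0.6.B]{Gro}. The largest of these numbers is the degree
$d=d(\Sigma)$ of the submanifold. At a point of degree $d$, the component
$\tau^d_\Sigma(x)$ of highest weight of the tangent multivector determines
a set $\Pi_\Sigma(x)\subset\G$. Precise definitions are in
Section~\ref{prel}. We write $D_R$ for the closed ball of radius $R$
around the identity, with respect to a fixed homogeneous distance.

\begin{teo}\label{blowup}
Suppose that $x$ is a point of maximum degree of a $p$-dimensional $C^1$
submanifold $\Sigma\subset\G$. Then $\Pi_\Sigma(x)$ is a $p$-dimensional
subgroup, invariant under dilations, and for each $R>0$
\[
\delta_{1/r}(x^{-1}\Sigma)\cap D_R\longrightarrow\Pi_\Sigma(x)\cap D_R
\]
in the Hausdorff distance as $r\to0^+$.
\end{teo}

The companion result gives the density of the surface measure $\vol$
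induced on $\Sigma$ by an arbitrary Riemannian metric $\tilde g$. Here
$B_{x,r}$ is the open ball and $\theta$ is the metric factor of
Definition~\ref{defpi}.

\begin{teo}\label{density}
Under the same assumptions, with $d=d(\Sigma)$, we have
\[
\lim_{r\to0^+}\frac{\vol(\Sigma\cap B_{x,r})}{r^d}
=\frac{\theta(\tau^d_\Sigma(x))}{|\tau^d_\Sigma(x)|}\,.
\]
\end{teo}

For $C^{1,1}$ submanifolds these are Theorems~1.1 and~1.2 of \cite{MV}.
The proof given there first builds a tangent frame in block normal form,
and takes brackets of its Lipschitz vector fields to show that
$\Pi_\Sigma(x)$ is a subgroup. This fact is turned into a property of the
Baker--Campbell--Hausdorff polynomials, which allows a family of curves
on $\Sigma$ to be expanded by induction on the layers. A homotopy argument
then shows that the curves fill a neighbourhood of $x$.

Later work reached $C^1$ regularity in special cases, such as curves
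\cite{KM} and transversal points \cite{MTV}. Magnani \cite{Mag19}
simplified these arguments and treated also horizontal points and groups
of step two, assuming that $\Pi_\Sigma(x)$ is a subgroup. His proof again
uses a normal form and an induction. Recently Corni, Essebei and Magnani
\cite{CEM} settled the $C^1$ case in the Engel group, with the help of
Stokes' theorem. A different route was taken by Ghezzi and Jean \cite{GJ},
who found tangent cones and densities for smooth strongly equiregular
submanifolds of sub-Riemannian manifolds. They flatten the submanifold by
flows of smooth adapted frames, and rely on the theory of privileged
coordinates and on the distance estimates of \cite{Bel}. To our knowledge,
Theorems~\ref{blowup} and~\ref{density} were not known for general $C^1$
submanifolds.

Our approach reverses the order of \cite{MV}: convergence comes first and
the group structure afterwards. In exponential coordinates,
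$\Pi=\Pi_\Sigma(x)$ is a linear subspace, and the dilated submanifold is
locally the graph of a map $\f_r$ from $\Pi$ to $\Pi^\perp$. Maximality of
the degree forces its tangent planes to approach the left translates of
$\Pi$. This gives a first order equation for $\f_r$ with a small error
term. We do not know in advance that the left translates of $\Pi$ form an
integrable distribution. However, \emph{each line of $\Pi$ through the
origin is tangent to this distribution}, because it is a one-parameter
subgroup. Along such a line the equation becomes an ordinary differential
equation, which is solved by zero when the error is removed. Gronwall's
inequality gives $\f_r\to0$, and passing to the limit in the same equation
shows that $\Pi$ is a subgroup.

No adapted frame, bracket computation, induction on the layers or
topological argument is needed. The group law enters this argument through
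the two identities \eqref{A}. Sections~\ref{prel} and~\ref{main} use only
calculus and linear algebra, and they apply without change to graded groups.

Some ingredients are borrowed. The graph representation over $\Pi$ and the
change of variables in the proof of Theorem~\ref{density} come from
\cite{MV}, as does the idea of following $\Sigma$ along curves issuing
from $x$. Dilating a field of planes to isolate its leading part is the
familiar principle behind nilpotent approximation \cite{Bel,Gro}.

In the last section we deduce the area formula for the spherical measure
on the points of maximum degree, along the lines of \cite{Mag19}. Whether
the points of lower degree are negligible is a separate problem, which we
do not address.

\section{Preliminaries}\label{prel}

Let $\G$ be a stratified group with Lie algebra
$\cG=V_1\oplus\dots\oplus V_\iota$. We identify $\G$ with $\cG$ through
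the exponential map. Thus the identity is $0$, we have $z^{-1}=-z$, and
$(tz)\cdot(sz)=(t+s)z$ for $s,t\in\R$. The dilation $\delta_r$ is the
linear map that equals $r^k$ times the identity on $V_k$, and it is a group
automorphism. We fix a scalar product for which the layers are orthogonal.
Its norm, and the induced norm on multivectors, are denoted by $|\cdot|$.
The symbol $\cH^p$ stands for Lebesgue measure on $p$-dimensional
subspaces.

We also fix a \emph{homogeneous distance} $\rho$, that is, a continuous
left invariant distance with $\rho(\delta_ry,\delta_rz)=r\rho(y,z)$. Its
open and closed balls are $B_{z,r}$ and $D_{z,r}$, and we omit the centre
when it is $0$. By homogeneity, closed balls are compact and $\rho$ induces
the Euclidean topology.

Let $A(z):\cG\to\cG$ be the differential at $0$ of the left translation
$y\mapsto z\cdot y$. It is invertible and smooth in $z$, with $A(0)=I$.
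Differentiating $(tz)\cdot(sz)=(t+s)z$ at $s=0$, and
$\delta_rz\cdot\delta_ry=\delta_r(z\cdot y)$ at $y=0$, we get
\begin{equation}\label{A}
A(tz)\,z=z\qquad\text{and}\qquad A(\delta_rz)=\delta_r\,A(z)\,\delta_{1/r}\,.
\end{equation}

\subsection{Multivectors and slopes}
A linear map of $\cG$ and the map it induces on $\Lambda_p\cG$ will have
the same name. Every $\tau\in\Lambda_p\cG$ is an orthogonal sum
$\tau=\sum_k(\tau)_k$, where $\delta_r(\tau)_k=r^k(\tau)_k$ for all $r>0$.
The \emph{degree} of $\tau\ne0$ is the largest $k$ with $(\tau)_k\neq0$.

A nonzero simple $p$-vector $\tau$ represents the $p$-plane
$\cL(\tau)=\{v:v\wedge\tau=0\}$. The simple $p$-vectors form a closed set,
since they are the multiples of the wedge products of orthonormal
$p$-tuples.

Let $\Pi$ be a $p$-plane and $\pi$ the orthogonal projection onto it. If
$\pi\tau\neq0$, then
\[
\cL(\tau)=\gr L=\{v+Lv:v\in\Pi\}
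\]
for a unique linear map $L:\Pi\to\Pi^\perp$, which we call the
\emph{slope} of $\cL(\tau)$. If $e_1,\dots,e_p$ is an orthonormal basis of
$\Pi$, then $\tau$ is a multiple of
$(e_1+Le_1)\wedge\dots\wedge(e_p+Le_p)$. Hence the entries of $L$ are
coordinates of $\tau$ divided by
$\langle\tau,e_1\wedge\dots\wedge e_p\rangle$, and they depend smoothly on
$\tau$.

\subsection{Degree of submanifolds}
Let $\Sigma\subset\G$ be an embedded $p$-dimensional $C^1$ submanifold, and
let $\tilde g$ be any Riemannian metric on $\G$. For $y\in\Sigma$ we
translate the tangent plane to the origin, setting
\[
E(y)=A(y)^{-1}\,T_y\Sigma\,.
\]
We denote by $\tau_\Sigma(y)$ the image under $A(y)^{-1}$ of a
$\tilde g$-unit tangent $p$-vector at $y$. It represents $E(y)$ and is
defined up to a sign, which we can choose locally so that $\tau_\Sigma$ is
continuous.

\begin{defi}\label{defpi}
The degree $d_\Sigma(y)$ is the degree of $\tau_\Sigma(y)$. We set
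$d=d(\Sigma)=\max_\Sigma d_\Sigma$ and
$\tau^d_\Sigma(y)=(\tau_\Sigma(y))_d$. When $d_\Sigma(x)=d$, we say that
$x$ has \emph{maximum degree} and we define
\[
\Pi_\Sigma(x)=\{v\in\cG:v\wedge\tau^d_\Sigma(x)=0\},\qquad
\theta(\tau^d_\Sigma(x))=\cH^p(\Pi_\Sigma(x)\cap B_1).
\]
\end{defi}

These are the notions of \cite{MV}, read in exponential coordinates.

\section{Blow-up at points of maximum degree}\label{main}

Let $x\in\Sigma$ have maximum degree. Translating both $\Sigma$ and
$\tilde g$ on the left by $x^{-1}$, we may assume that $x=0$. We write
$\Pi=\Pi_\Sigma(0)$, and we let $\pi$ and $\pi^\perp$ be the orthogonal
projections onto $\Pi$ and $\Pi^\perp$.

\begin{lem}\label{planes}
The following statements hold.
\begin{itemize}
\item[(i)] $\Pi$ is a $p$-plane. Each $\delta_r$ commutes with $\pi$ and
has determinant $r^d$ on $\Pi$.
\item[(ii)] For $r>0$ small and $y\in\Sigma$ near $0$, the plane
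$\delta_{1/r}E(y)$ is a graph over $\Pi$, and its slope tends to zero as
$(r,y)\to(0,0)$.
\item[(iii)] $\pi\tau_\Sigma(0)=\tau^d_\Sigma(0)$.
\end{itemize}
\end{lem}

\begin{proof}
No point of $\Sigma$ has degree larger than $d$. Therefore
\begin{equation}\label{lead}
r^d\,\delta_{1/r}\tau_\Sigma(y)=\sum_{k\le d}r^{d-k}\,(\tau_\Sigma(y))_k
\longrightarrow\tau^d_\Sigma(0)\ne0\qquad\text{as }(r,y)\to(0,0).
\end{equation}
The left hand side is simple and represents $\delta_{1/r}E(y)$. So the
limit is simple, $\Pi$ is a $p$-plane, and (ii) holds. Since
$\delta_r\tau^d_\Sigma(0)=r^d\tau^d_\Sigma(0)$, the map $\delta_r$
preserves $\Pi$ and has determinant $r^d$ on it. Being self-adjoint, it
also preserves $\Pi^\perp$, which proves (i). Finally, $\pi$ acts on
$p$-vectors as the orthogonal projection onto the line
$\Lambda_p\Pi=\R\,\tau^d_\Sigma(0)$. The components of $\tau_\Sigma(0)$ of
lower degree are orthogonal to this line, and (iii) follows.
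\end{proof}

By (iii), $\pi$ maps $T_0\Sigma$ isomorphically onto $\Pi$, with Jacobian
$|\tau^d_\Sigma(0)|$ if $T_0\Sigma$ carries the metric $\tilde g$. By the
inverse function theorem, in a neighbourhood of $0$ the submanifold
coincides with the image of
\[
\Phi(u)=u+\f(u),\qquad u\in\Omega,
\]
where $\Omega$ is an open neighbourhood of $0$ in $\Pi$, the map
$\f:\Omega\to\Pi^\perp$ is $C^1$, and $\f(0)=0$. The Jacobian $J\Phi$ with
respect to $\tilde g$ is continuous, and
\begin{equation}\label{jac}
J\Phi(0)=1/|\tau^d_\Sigma(0)|\,.
\end{equation}
We introduce the rescaled maps
\[
\f_r(u)=\delta_{1/r}\f(\delta_ru),\qquad
\Phi_r(u)=\delta_{1/r}\Phi(\delta_ru)=u+\f_r(u).
\]
They are defined on any given bounded subset of $\Pi$ once $r$ is small.
The next lemma is the core of the proof.

\begin{lem}\label{key}
As $r\to0^+$, we have $\f_r\to0$ uniformly on bounded subsets of $\Pi$.
Moreover, $A(u)\Pi=\Pi$ for every $u\in\Pi$.
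\end{lem}

\begin{proof}
We fix $a>0$ and work on the ball $\{u\in\Pi:|u|\le a\}$.

\smallskip
STEP 1. We derive an equation for $\f_r$. Given $z\in\G$ and a linear map
$L:\Pi\to\Pi^\perp$, let
\[
M(z,L)=\pi^\perp A(z)(I+L)\,\big[\pi A(z)(I+L)\big]^{-1}
\]
be the slope of the plane $A(z)\gr L$. The map $M$ is smooth on the open
set where this plane is a graph over $\Pi$. That set contains every pair
$(z,0)$. Indeed, by \eqref{A} and Lemma~\ref{planes}(i), the determinant of
$\pi A(\delta_rz):\Pi\to\Pi$ does not depend on $r$, and it tends to $1$ as
$r\to0$. For $u\in\Pi$ and $t\in\R$, the plane $A(tu)\Pi$ contains
$A(tu)u=u$, which means that
\begin{equation}\label{radial}
M(tu,0)\,u=0\,.
\end{equation}

Put $y=\Phi(\delta_ru)=\delta_r\Phi_r(u)$. By \eqref{A}, the tangent plane
to the graph of $\f_r$ at $\Phi_r(u)$ is
\[
\delta_{1/r}T_y\Sigma=\delta_{1/r}A(y)E(y)=A(\Phi_r(u))\,\delta_{1/r}E(y).
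\]
As $r\to0$, we have $y\to0$ uniformly for $|u|\le a$. By
Lemma~\ref{planes}(ii), for small $r$ the plane $\delta_{1/r}E(y)$ has a
slope $L_r(u)$, and
\begin{equation}\label{eq}
\nabla\f_r(u)=M\big(u+\f_r(u),L_r(u)\big),\qquad
\ep_r:=\sup_{|u|\le a}\|L_r(u)\|\longrightarrow0\,.
\end{equation}

\smallskip
STEP 2. We integrate along lines. By compactness, there are $\eta,C>0$
such that $M$ is defined and $C$-Lipschitz in each variable on
$\{|z|\le a+1,\ \|L\|\le\eta\}$. Take $r$ so small that $\ep_r\le\eta$ and
$\ep_re^{Ca}<1$. Fix $u$ with $|u|\le a$ and set $w(t)=\f_r(tu)$, so that
$w(0)=0$. Let $T\in[0,1]$ be the largest number such that $|w|\le1$ on
$[0,T]$. On this interval, \eqref{radial} and \eqref{eq} give
\[
|w'(t)|=\big|M\big(tu+w(t),L_r(tu)\big)u-M(tu,0)u\big|
\le Ca\,\big(|w(t)|+\ep_r\big).
\]
By Gronwall's inequality, $|w(t)|+\ep_r\le\ep_re^{Cat}<1$ on $[0,T]$.
Hence $T=1$ and
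\begin{equation}\label{est}
\sup_{|u|\le a}|\f_r(u)|\le\ep_r\,e^{Ca}\longrightarrow0\,.
\end{equation}

\smallskip
STEP 3. By \eqref{eq} and \eqref{est}, $\nabla\f_r$ converges uniformly to
$M(\cdot,0)$ on the ball. This limit must be the derivative of
$\lim\f_r=0$. Since $a$ is arbitrary, $M(u,0)=0$ for every $u\in\Pi$, that
is, $A(u)\Pi=\Pi$.
\end{proof}

We record what this convergence says in terms of $\rho$. Fix $R>0$ and let
$K=\pi(D_R)$, a compact set containing $\Pi\cap D_R$. Since $\rho$ is
uniformly continuous on compact sets, Lemma~\ref{key} yields
\begin{equation}\label{h}
h_r:=\max_{u\in K}\rho\big(u,\Phi_r(u)\big)\longrightarrow0\,.
\end{equation}
For $r$ small, we have $\delta_rK\subset\Omega$ and
$\Sigma\cap D_{rR}\subset\Phi(\Omega)$. Then every set $S\subset D_R$
satisfies
\begin{equation}\label{param}
(\delta_{1/r}\Sigma)\cap S=\Phi_r\big(K_r(S)\big),\qquad\text{where}\quad
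K_r(S)=\{u\in K:\Phi_r(u)\in S\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Let $u,v\in\Pi$. By Lemma~\ref{key}, the left invariant vector field
$z\mapsto A(z)v$ is tangent to the subspace $\Pi$. Its integral curve
$t\mapsto u\cdot(tv)$ therefore stays in $\Pi$, and $u\cdot v\in\Pi$. As
$u^{-1}=-u\in\Pi$, the set $\Pi$ is a subgroup. Its dimension and its
invariance under dilations were found in Lemma~\ref{planes}.

By \eqref{h} and \eqref{param}, the Hausdorff distance between
$(\delta_{1/r}\Sigma)\cap D_R$ and $K_r(D_R)$ is at most $h_r$. The
triangle inequality gives
\[
\Pi\cap D_{R-h_r}\subset K_r(D_R)\subset\Pi\cap D_{R+h_r}\,.
\]
The first and last sets are $\delta_{1\mp h_r/R}(\Pi\cap D_R)$, and both
converge to $\Pi\cap D_R$. So does $K_r(D_R)$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Take $R=1$. By \eqref{param} and the change of variables
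$u\mapsto\delta_ru$, whose determinant is $r^d$, we have
\begin{equation}\label{change}
\frac{\vol(\Sigma\cap B_r)}{r^d}
=\int_{K_r(B_1)}J\Phi(\delta_ru)\,d\cH^p(u).
\end{equation}
By \eqref{jac}, the integrand tends to $1/|\tau^d_\Sigma(0)|$ uniformly on
$K$. As before,
\[
\Pi\cap B_{1-h_r}\subset K_r(B_1)\subset\Pi\cap B_{1+h_r}\,,
\]
and the first and last sets have measure
$(1\mp h_r)^d\,\cH^p(\Pi\cap B_1)$. Hence $\cH^p(K_r(B_1))$ tends to
$\theta(\tau^d_\Sigma(0))$, and the claim follows.
\end{proof}

\begin{rem}
Maximality of the degree was used only in \eqref{lead}, and only among the
points near $x$. It cannot be omitted. In the first Heisenberg group, the
plane $\Sigma=V_1$ has degree $2$ at the origin and $3$ elsewhere. It is
its own blow-up at the origin, and it is not a subgroup.
\end{rem}

\begin{rem}
Further regularity gives a rate. If $\Sigma$ is $C^{1,\alpha}$ with
$0<\alpha\le1$, then for $y=\Phi(\delta_ru)$ and $|u|\le a$ the error in
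\eqref{lead} is $O(r^\alpha)$. So $\ep_r=O(r^\alpha)$, and \eqref{est}
shows that $\f_r=O(r^\alpha)$ on bounded sets. For $\alpha=1$ this is the
order of the remainder in the expansion of curves in \cite{MV}.
\end{rem}

\section{An application to the spherical measure}

The intrinsic measure of $\Sigma$, introduced in \cite{MV}, is
\[
\mu(S)=\int_{\Sigma\cap S}|\tau^d_\Sigma|\,d\vol\,.
\]
It is concentrated on the relatively open set $\Sigma_d$ of points of
maximum degree. We compare it with the spherical measure $\cS^d$,
normalized so that a closed ball of radius $r$ has size $r^d$. As Magnani
observed in \cite{Mag15}, this comparison involves balls that need not be
centred at the point. Following \cite{Mag15,Mag19}, we define the
\emph{Federer density} and the \emph{spherical factor} by
\begin{align*}
\mathfrak s^d(\mu,x)&=\inf_{\ep>0}\,
\sup\big\{r^{-d}\mu(D_{z,r}):x\in D_{z,r},\ 0<r<\ep\big\},\\
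\beta(\Pi)&=\sup_{z\in D_1}\cH^p(\Pi\cap D_{z,1})\in(0,\infty).
\end{align*}

We use the following case of \cite[Theorem~5.7]{LM}, whose version for
homogeneous groups is recorded in \cite[Section~2]{CEM}. Let $\mu$ be a
Borel regular measure on $\G$, and let $Z$ be a Borel set covered by
countably many open sets of finite $\mu$-measure. Assume that
$\mathfrak s^d(\mu,\cdot)>0$ on $Z$, and that $\mu$ vanishes on the
$\cS^d$-null subsets of $Z$. Then $\mathfrak s^d(\mu,\cdot)$ is Borel on
$Z$, and
\begin{equation}\label{abstract}
\mu(S)=\int_S\mathfrak s^d(\mu,x)\,d\cS^d(x)
\qquad\text{for every Borel set }S\subset Z.
\end{equation}

\begin{cor}\label{area}
Let $\Sigma\subset\G$ be a $C^1$ submanifold of degree $d$. Then
$\mathfrak s^d(\mu,x)=\beta(\Pi_\Sigma(x))$ for every $x\in\Sigma_d$, and
every Borel set $S\subset\Sigma_d$ satisfies
\[
\int_S\beta(\Pi_\Sigma(x))\,d\cS^d(x)=\int_S|\tau^d_\Sigma|\,d\vol\,.
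\]
\end{cor}

\begin{proof}
Assume $x=0$ and use the notation of Section~\ref{main} with $R=3$. We
repeat the computation \eqref{change} with the continuous weight
$|\tau^d_\Sigma|$. In view of \eqref{jac}, we obtain
\[
r^{-d}\mu(\delta_rS)=(1+o(1))\,\cH^p(K_r(S)),
\]
uniformly over Borel sets $S\subset D_3$.

The closed balls of radius $r$ that contain $0$ are the sets
$\delta_rD_{z,1}$ with $z\in D_1$. By \eqref{h}, $K_r(D_{z,1})$ lies in
$\Pi\cap D_{z,1+h_r}$. Dilating by $1/(1+h_r)$, we see that the latter set
has measure at most $(1+h_r)^d\beta(\Pi)$. Thus
$\mathfrak s^d(\mu,0)\le\beta(\Pi)$. Conversely, fix $z\in D_1$. The ball
$\delta_rD_{z,1+h_r}$ contains $0$ and has radius $r(1+h_r)$, while
$K_r(D_{z,1+h_r})$ contains $\Pi\cap D_{z,1}$. Letting $r\to0$ gives
$\mathfrak s^d(\mu,0)\ge\cH^p(\Pi\cap D_{z,1})$, and the first claim
follows.

It remains to check the hypotheses of \eqref{abstract} for $Z=\Sigma_d$.
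The density is positive on $Z$, and each point of $Z$ has a neighbourhood
of finite $\mu$-measure. For $j\ge1$, let $Z_j$ be the set of points
$x\in Z$ such that $\mu(D_{z,r})\le jr^d$ whenever $x\in D_{z,r}$ and
$r<1/j$. These sets cover $Z$, because the density is finite. Covering by
small balls, we find $\mu(N\cap Z_j)\le j\,\cS^d(N)$ for every set $N$.
Hence $\mu$ vanishes on the $\cS^d$-null subsets of $Z$.
\end{proof}

\begin{rem}
If $\cS^d(\Sigma\setminus\Sigma_d)=0$, the formula of Corollary~\ref{area}
extends to all Borel subsets of $\Sigma$. This condition is known, for
instance, for $C^{1,1}$ submanifolds in groups of step two \cite{Mag10} and
for transversal $C^1$ submanifolds \cite{MTV}.
\end{rem}

\end{document}
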